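\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{Proposition}[subsubsection]{Proposition}
\newtheorem{construction}[subsubsection]{Construction}
\newtheorem*{Organization}{Organization}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\hig}{\mathcal{H}iggs}
\newcommand{\X}{\mathcal{X}}
\newcommand{\tX}{\widetilde{\mathcal{X}}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\Dq}{D_{qc}}
\newcommand{\Dc}{D^{b}_{c}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Hom}{Hom}
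\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{The Fourier--Mukai transform on the stack of all Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\hig$ be the stack of all rank $n$ Higgs bundles on a smooth projective curve, with no stability condition. The conjecture of Donagi and Pantev predicts that the Poincar\'e sheaf induces an autoequivalence of its derived category. Arinkin proved this over the locus of integral spectral curves. We show that over a connected family of reduced spectral curves, the Fourier--Mukai transform on quasi-coherent complexes is an equivalence if and only if the number of irreducible components is constant. In particular the whole Hitchin fiber of any reduced spectral curve is self-dual. We deduce that the duality holds on the entire stack $\hig$ for coherent complexes with quasi-compact support. We also show that for $n\geq 2$ no autoequivalence of the quasi-coherent derived category of $\hig$, or of the nilpotent cone, exchanges the structure sheaf with the Hitchin section.
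\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Poincar\'e sheaf and Fourier--Mukai transform}
We work over an algebraically closed field $k$ of characteristic zero. Two line bundles $F$ and $G$ on a projective curve $C$ have a Deligne pairing (\cite{De}):
\begin{equation}\label{Deligne}
\langle F,G\rangle=\det R\Gamma(F\otimes G)\otimes\det R\Gamma(O_{C})\otimes\det R\Gamma(F)^{-1}\otimes\det R\Gamma(G)^{-1}.
\end{equation}
For smooth $C$ this gives the Poincar\'e bundle of the Jacobian, which is the kernel of Mukai's autoequivalence (\cite{Mu}). For singular curves Arinkin proved the following (\cite{Ar}):

\begin{theorem}
Let $C$ be an integral planar curve with compactified Jacobian $\overline{J}$. The Poincar\'e bundle extends to a maximal Cohen-Macaulay sheaf on $\overline{J}\times\overline{J}$, and this sheaf is the kernel of an autoequivalence of the derived category of $\overline{J}$.
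\end{theorem}

Now fix a smooth projective curve $X$ of genus $g$ and a line bundle $L$ of degree $l\geq\max(g,1)$. The canonical bundle is allowed when $g\geq2$. Let $\hig$ be the classical stack of rank $n$ bundles $E$ of all degrees, together with a map $\phi:E\to E\otimes L$. Write $h:\hig\to H$ for the Hitchin map, $S$ for the total space of $L$, and $\C\subset S\times H$ for the universal spectral curve. Its fibers $C_{b}$ have arithmetic genus
$$\gamma=1+n(g-1)+ln(n-1)/2,$$
and the general one is smooth. Let $H_{r}\subset H$ be the locus of reduced curves and put $\X=h^{-1}(H_{r})$. By \cite{BNR}, the fiber $\X_{b}$ is the stack of all torsion free rank one sheaves on $C_{b}$.

Donagi and Pantev conjectured that the Fourier--Mukai transform of the smooth Hitchin fibers extends to the whole stack (\cite{DP}). In the form of \cite[Conjecture 1.3]{BN}, and for $GL(n)$, the conjecture asks for an equivalence
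\begin{equation}\label{conj}
\Dq(\hig)\simeq\Dq(\hig).
\end{equation}
Arinkin's theorem gives (\ref{conj}) over the integral curves. Over a reducible curve the connected components of $\hig$ are not quasi-compact, and later work imposes a stability condition on at least one side. Melo, Rapagnetta and Viviani obtained equivalences between fine compactified Jacobians of reduced curves (\cite{MRV}). Li constructed the Poincar\'e sheaf on $\hig\times_{H}\hig_{ss}$ in rank two (\cite{Li}). P\u{a}durariu and Toda replaced (\ref{conj}) by a different conjecture, which compares the semistable stack with a limit category (\cite{PT}). Toda proved that conjecture over reduced curves in rank two, and over curves with type $A$ singularities in any rank (\cite{T1}, \cite{T2}).

As the introductions of \cite{PT} and \cite{T1} explain, essentially nothing was known about (\ref{conj}) itself beyond integral curves, including whether it is the correct statement. This is the question we address.

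\subsection{Main results and the organization of the paper}
Throughout, $W$ is a separated scheme of finite type over $H$, and a subscript denotes base change. For $b\in H_{r}$ let $m(b)$ be the number of geometric irreducible components of $C_{b}$. Let $\nu$ be the involution $F\mapsto F^{\vee}=\mathcal{H}om(F,O_{C_b})$ of $\X$. Let $s:W\to\hig_{W}$ be the Hitchin section $b\mapsto O_{C_{b}}$, and put $\delta=s_{*}O_{W}$.

The Poincar\'e sheaf $\PP$ on $\X\times_{H}\X$ is recalled in subsection 1.3. For $W$ over $H_{r}$ it defines
$$\Phi:\Dq(\X_{W})\to\Dq(\X_{W}),\qquad \Phi(M)=Rp_{1*}(\PP\otimes^{L}p_{2}^{*}M).$$

\begin{theorem}\label{main}
Let $W$ be connected and lie over $H_{r}$. Then $\Phi$ is an equivalence if and only if $m$ is constant on $W$. In that case $\Phi(\delta)\simeq O$, and \'etale locally on $W$ we have
$$\Phi\circ\Phi\simeq\nu^{*}[-N],\qquad \Phi(O)\simeq\delta[-N],\qquad N=\gamma-1+m.$$
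\end{theorem}

The case $m=1$ is Arinkin's theorem. Taking $W$ to be a point, we get (\ref{conj}) on the whole Hitchin fiber of every reduced spectral curve.

The theorem also leads to a form of the duality which is valid on all of $\hig$ and has the same category on both sides. Let $\Dc$ denote the category of bounded coherent complexes with quasi-compact support.

\begin{theorem}\label{compact}
Let $U\subseteq H$ be open, for instance $U=H$. Every object of $\Dc(\hig_{U})$ is supported over $H_{r}$, and $\Phi$ defines an equivalence
$$\Dc(\hig_{U})\simeq\Dc(\hig_{U}).$$
It intertwines the Wilson functor with the Hecke functor of subsection 3.4.
\end{theorem}

The failure in Theorem~\ref{main} cannot be repaired by choosing another kernel. For a closed point $b\in W$ let $O_{b}$ and $\delta_{b}$ be the sheaves $O$ and $\delta$ of the fiber, viewed on $\hig_{W}$. Call an exact autoequivalence of $\Dq(\hig_{W})$ \emph{normalized} if there are integers $a,a'$ such that it sends $\delta_{b}$ to $O_{b}[a]$ and $O_{b}$ to $\delta_{b}[a']$ for all $b$. The transforms of Mukai and Arinkin are normalized. When $\hig_W$ is flat over $W$, so is any $W$-linear equivalence which exchanges $O$ and $\delta$ up to shifts and line bundles from $W$.

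\begin{theorem}\label{nogo}
Let $n\geq2$. Suppose that $W$ has two points over $H_{r}$ with different values of $m$, or that $W$ has a point over $0\in H$. Then $\Dq(\hig_{W})$ has no normalized autoequivalence.
\end{theorem}

Thus (\ref{conj}), with this normalization, is false on $\hig$. It is also false over every open subset of $H$ containing a reduced reducible curve, and on the nilpotent cone.

\begin{remark}
We do not decide whether a single fiber over an arbitrary nonreduced curve is self-dual. Our results do not conflict with the conjecture of \cite{PT}, which concerns other categories.
\end{remark}

\begin{Organization}
Subsection 1.3 recalls what we need about $\PP$. Subsection 1.4 introduces a proper space $Y$ attached to $\X_{W}$ and states the kernel computation behind Theorem~\ref{main}. Section 2 collects standard facts. Section 3 describes the closed quasi-compact substacks of $\hig$, proves that $Y$ is proper, and treats Hecke correspondences. Section 4 contains the vanishing lemma and the computation of the kernel. The three theorems are proved in section 5.
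\end{Organization}

\subsection{Review of the Poincar\'e sheaf}
Let $j$ be the inclusion into $\X\times_{H}\X$ of the locus of pairs of line bundles, and define $\PP=j_{*}\langle\ ,\ \rangle$. The complement of this locus has codimension at least two, because it is empty over smooth curves and nowhere dense in every fiber (Proposition~\ref{fibers}). We use the following known result.

\begin{Proposition}\label{sheafP}
$\PP$ is coherent and flat over each factor $\X$, with maximal Cohen-Macaulay fibers.
\end{Proposition}

This is Arinkin's construction, which applies to any family of reduced planar curves (see \cite{Ar}, \cite{MRV}, \cite[\S1.3]{Li}, \cite[\S2]{T1}). Starting from the universal sheaf $G$, one pulls $G^{\boxtimes d}$ back from $S^{d}$ to the isospectral Hilbert scheme, pushes it to $\Hilb^{d}_{S}$, and takes anti-invariants. By Haiman's theorem (\cite{Ha}) the result is flat over $\X$, with Cohen-Macaulay fibers supported on $\Hilb^{d}_{C_{b}}$. Up to a line bundle it is the pullback of $\PP$ wherever the Abel map is smooth.

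We write $\PP(F,G)$ for the pullback of $\PP$ by families $F$ and $G$, and $\PP_{G}$ for $\PP(-,G)$.

\begin{lemma}\label{equiv}
\begin{enumerate}
\item $\PP$ is symmetric and $\PP_{O}\simeq O$. Scalar automorphisms of $F$ act on $\PP(F,G)$ with weight $\deg G=\chi(G)-\chi(O_{C_{b}})$.
\item For a section $c$ of the smooth locus of $\C/H$ there is an isomorphism
$$\theta_{c}:\PP(F,G)\otimes G|_{c}\to\PP(F(c),G).$$
Any two maps $\theta_{c}$, $\theta_{c'}$ commute.
\item There is a pairing $\epsilon:\PP_{G}\otimes\PP_{G^{\vee}}\to O$ which identifies each factor with the dual of the other. The pairing and the trivialization of $\PP_{O}$ are compatible with $\theta_{c}$.
\end{enumerate}
All these maps commute with base change.
\end{lemma}
\begin{proof}
For line bundles these are the symmetry and bimultiplicativity of (\ref{Deligne}), together with $\langle O(c),G\rangle=G|_{c}$. In the universal family over $H_{r}$, the maps and the identities between them extend by Proposition~\ref{hartogs}. The duality in (3) is preserved by base change by Proposition~\ref{families}.
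\end{proof}

\subsection{Motivation and a reformulation of the main theorem}
Take $X=\mathbf{P}^{1}$, $L=O(1)$ and $n=2$, and let $C_{b}$ be a pair of lines. Each connected component of $\X_{b}$ is the quotient of an infinite chain of projective lines by a torus. A lattice translates the chain, and the quotient is a nodal cubic. The self-duality of the nodal cubic exchanges the lattice with the torus, so it should pass to $\X_{b}$. Its square involves the shift $[-1]$, whereas the nearby spectral curves have genus zero. This suggests both halves of Theorem~\ref{main}.

Say that $W\to H_{r}$ has \emph{constant type} if $m$ is constant on $W$. Say that $W$ is \emph{split} if moreover it is affine and we are given sections $\sigma_{1},\dots,\sigma_{m}$ of the smooth locus of $\C_{W}$, exactly one on each component of each geometric fiber, and trivializations of $O(\sigma_{i})|_{\sigma_{i}}$. A scheme of constant type is \'etale locally split. Indeed, smooth sections meeting all components of one fiber meet all components of the nearby fibers.

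\begin{construction}
Let $W$ be split, and put $T=\Gm^{m}$ and $\Lambda=\mathbb{Z}^{m}$. Let $\tX\to\X_{W}$ be the $T$-torsor of trivializations of the lines $F|_{\sigma_{i}}$. The lattice $\Lambda$ acts on $\X_{W}$ and on $\tX$ by $t_{\lambda}(F)=F(\sum\lambda_{i}\sigma_{i})$. Set $Y=\tX/\Lambda$ and $\Y=[Y/T]$:
$$\xymatrix{\tX\ar[r]^{/\Lambda}\ar[d]_{/T}&Y\ar[d]^{/T}\\ \X_{W}\ar[r]^{u}&\Y}$$
\end{construction}

We will show that $Y$ is proper over $W$, of relative dimension $N$. It is an analogue of the quotient of an affine Springer fiber by its lattice, as in \cite{Lau}. An exchange between a lattice and a torus also underlies the duality for affine Springer fibers that is expected in \cite[\S1.4]{BBMY}.

Put $\LL_{\lambda}(G)=\bigotimes_{i}(G|_{\sigma_{i}})^{\lambda_{i}}$. Lemma~\ref{equiv} gives isomorphisms
\begin{equation}\label{lattice}
\PP(t_{\lambda}F,G)\simeq\PP(F,G)\otimes\LL_{\lambda}(G),
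\end{equation}
compatible with addition in $\Lambda$. Hence trivializations of the lines $G|_{\sigma_{i}}$ make $\PP_{G}$ descend to $\Y$.

\begin{construction}
Let $\B$ be the stack of triples $(G,G',\tau)$, where $(G,G')\in\X_{W}\times_{W}\X_{W}$ and $\tau_{i}$ trivializes $(G\otimes G')|_{\sigma_{i}}$. By (\ref{lattice}) the sheaf $\PP(F,G)\otimes\PP(F,G')$ descends to a sheaf $K$ on $\Y\times_{W}\B$. Let $\Psi$ be its derived direct image on $\B$. Let $\Delta:\X_{W}\to\B$ send $G$ to $(G,G^{\vee})$ with the evident $\tau$.
\end{construction}

The positive half of Theorem~\ref{main} comes down to the following statement.

\begin{theorem}\label{kernel}
$\Psi\simeq\Delta_{*}(h^{*}\ell)[-N]$ for a line bundle $\ell$ on $W$.
\end{theorem}

For integral curves Arinkin bounds the support of the corresponding complex by deforming the curve to a smooth one. The space $Y$ is not available in such a deformation, since the components merge. We use instead the principle, familiar in the geometric Langlands program, that Hecke eigensheaves with different eigenvalues are orthogonal.

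\section{Preliminaries}

\subsection{Cohen-Macaulay sheaves}
The following facts are local in the smooth topology, so they apply to stacks.

\begin{Proposition}\label{hartogs}
Let $M$ be a maximal Cohen-Macaulay sheaf on a Gorenstein scheme, and $j$ an open embedding whose complement has codimension at least two. Then $M=j_{*}j^{*}M$. Hence any morphism into $M$ extends uniquely across the complement.
\end{Proposition}

\begin{Proposition}\label{families}
Let $V\to W$ be flat with Gorenstein fibers.
\begin{enumerate}
\item If $M$ is $W$-flat with maximal Cohen-Macaulay fibers, then so is its dual, and the dual commutes with base change.
\item A bounded above coherent complex on $V$ whose derived restriction to every closed fiber is a sheaf is itself a $W$-flat sheaf.
\end{enumerate}
\end{Proposition}

The next criterion is due to Arinkin (\cite[\S7]{Ar}).

\begin{lemma}\label{criterion}
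Let $M$ be a bounded coherent complex on a Gorenstein scheme, and put $DM=R\mathcal{H}om(M,O)$. Suppose that $M\in D^{\leq0}$, that $DM\in D^{\leq d}$, and that the support of $M$ has codimension at least $d$. Then $M$ is a sheaf.
\end{lemma}
\begin{proof}
The first and last conditions give $DM\in D^{\geq d}$. So $DM$ is a sheaf placed in degree $d$, supported in codimension at least $d$. Therefore $M=DDM\in D^{\geq0}$.
\end{proof}

\subsection{Hilbert schemes of points}
For a reduced curve $C\subset S$, the scheme $\Hilb^{d}_{C}$ is cut out by $d$ equations in the smooth scheme $\Hilb^{d}_{S}$. It is reduced of pure dimension $d$, and subschemes of the smooth locus are dense in it (\cite{AIK}, \cite{BGS}). The Abel maps send $D$ to a twist of its ideal $I_{D}$ by a line bundle from $X$. They are smooth where $H^{1}(I_{D}^{\vee})=0$, and these loci cover $\X$. This gives:

\begin{Proposition}\label{fibers}
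$\X\to H_{r}$ is flat. Its fibers are reduced local complete intersections of pure dimension $\gamma-1$, in which line bundles are dense.
\end{Proposition}

\begin{lemma}\label{BN}
For $c\in C_{b}$, the sheaves which need at least $r$ generators at $c$ have codimension at least $r(r-1)/2$ in $\X_{b}$.
\end{lemma}
\begin{proof}
We may assume $r\geq2$ and work on $\Hilb^{d}_{C_{b}}$. If $I_{D}$ needs $r$ generators at $c$, then the ideal of $D$ in $S$ needs at least $r$. By \cite[\S2.4]{BCJ}, the ideals of colength $e$ in $k[[x,y]]$ needing at least $r$ generators form a family of dimension at most $e-r(r-1)/2$. The part of $D$ away from $c$ varies in dimension $d-e$.
\end{proof}

\subsection{Direct images}
All derived categories are taken with their dg enhancements. The category $\Dq$ of a stack is the limit of the categories of its quasi-compact open substacks, and $Rp_{*}$ means the right adjoint of pullback. Thus
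\begin{equation}\label{limit}
M=\lim Rj_{*}j^{*}M,\qquad \Phi(M)=\lim\Phi(Rj_{*}j^{*}M),
\end{equation}
where $j$ runs over quasi-compact open substacks of $\X_{W}$. All our stacks have affine stabilizers. On complexes supported in a fixed closed substack which is quasi-compact over the target, $Rp_{*}$ therefore commutes with colimits and satisfies base change and the projection formula (\cite{DG}).

\section{Moduli of rank $n$ Higgs bundles on $X$}

\subsection{Generalities}

\begin{lemma}\label{omega}
The dualizing sheaf of $\X_{b}$ is trivial.
\end{lemma}
\begin{proof}
The stack $\hig$ is the product of $H^{0}(L)$ with the classical truncation of the total space of $R\Gamma(\End_{0}E\otimes L)$ over $\mathrm{Bun}_{n}$. This presentation has expected dimension $h^{0}(L)+(n^{2}-1)l+g-1$. Since $H^{1}(L^{i})=0$ for $i\geq2$, that number equals $\dim H+\gamma-1=\dim\X$. So the presentation is a complete intersection over $H_{r}$, and
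$$\omega_{\X}\simeq\det R\Gamma(\End E)\otimes\det R\Gamma(\End_{0}E\otimes L)^{-1}.$$
Writing $L$ as a divisor, we see that this is a product of powers of the trivial line bundles $\det(\End_{0}E_{x})$, $x\in X$. Now restrict to a fiber.
\end{proof}

\begin{lemma}\label{DVR}
Let $R$ be a discrete valuation ring over $H$ with uniformizer $t$. Every point $F$ of $\hig_{R}$ over the fraction field extends over $R$. If the special spectral curve is reduced with components $C_{1},\dots,C_{m}$, then the extensions form a torsor under $\mathbb{Z}^{m}$. The $i$-th generator multiplies $F$ by $t$ at the generic point of $C_{i}$ and does not change $F$ outside $C_{i}$.
\end{lemma}
\begin{proof}
The surface $X_{R}$ is regular. So extensions correspond to $\phi$-stable lattices over the local ring at the generic point of its special fiber. Such lattices exist because the characteristic polynomial of $\phi$ is integral. In the reduced case, the local ring of $\C_{R}$ at the generic point of $C_{i}$ is a discrete valuation ring with uniformizer $t$. A $\phi$-stable lattice is then a choice of a rank one lattice over each of these rings.
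\end{proof}

\subsection{Closed quasi-compact substacks}

\begin{Proposition}\label{supports}
Let $U\subseteq H$ be open and $Z\subset\hig_{U}$ closed and quasi-compact. Then $h(Z)$ is closed in $U$, it is contained in $H_{r}$, and $m$ is locally constant on it.
\end{Proposition}
\begin{proof}
The set $h(Z)$ is constructible, and it is stable under specialization by Lemma~\ref{DVR}. So it is closed. Since $h^{0}$ is bounded on $Z$, we also have:
\begin{equation}\label{bounded}
\text{the subsheaves of members of $Z$ have $\chi$ bounded above.}
\end{equation}

Suppose that $F\in Z(k)$ has a nonreduced spectral curve. Choose a filtration of $F$ whose quotients are torsion free of rank one on integral curves. The sheaf $F$ specializes to the sum of these quotients, and two of them, $M_{1}$ and $M_{2}$, live on the same curve. View both as fractional ideals. For a rational function $f$ there is a surjection
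$$M_{1}\oplus M_{2}\to fM_{1}+M_{2},\qquad (x,y)\mapsto fx+y.$$
Specializing once more, we find a member of $Z$ with direct summand $fM_{1}+M_{2}$. If $f$ has many poles, this contradicts (\ref{bounded}).

For the last assertion we adapt Langton's argument (\cite{Lan}). The function $m$ is constructible, so it is enough to consider a complete discrete valuation ring $R$ over $U$ whose generic point lifts to $Z$. After extending $R$, the components of both spectral curves are geometrically irreducible. Let $C_{1}$ be a component of the special curve and $C'$ the union of the others. We must show that $C_{1}$ is the specialization of a component of the generic curve.

Choose an extension $M_{0}$, and let $M_{j}\subset M_{0}$ be obtained by multiplying its lattices along $C'$ by $t^{j}$. The special fibers of all $M_{j}$ lie in $Z$. The sheaf $Q_{j}=M_{j}/M_{j+1}$ is torsion free of rank one on $C'$, and multiplication by $t$ embeds $Q_{j}$ in $Q_{j+1}$. Also
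$$Q_{j}\simeq tM_{j}/tM_{j+1}\subset M_{j+1}/tM_{j+1}.$$
By (\ref{bounded}) the embeddings $Q_{j}\to Q_{j+1}$ are eventually isomorphisms. After renumbering, they all are. Then $M_{0}/M_{j}$ is flat over $R/t^{j}$, and these quotients form a compatible system. They define an $R$-point of the Quot scheme, that is, a flat quotient of $M_{0}$ with special fiber $Q_{0}$. The support of its kernel is the required component.
\end{proof}

Conversely, let $W$ have constant type. For a geometric point $F$ of $\X_{W}$, let $F_{i}$ be its torsion free quotient on the $i$-th component. For an integer $e$ put
$$\Z_{e}=\{F:\ \chi(F)\geq-e,\ \chi(F_{i})\leq e\text{ for all }i\}.$$

\begin{Proposition}\label{exhaustion}
Each $\Z_{e}$ is closed and quasi-compact. Every quasi-compact open substack of $\X_{W}$ lies in some $\Z_{e}$. Moreover
\begin{equation}\label{colength}
0\leq\sum_{i}\chi(F_{i})-\chi(F)\leq n^{2}l.
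\end{equation}
\end{Proposition}
\begin{proof}
The function $\max_i\chi(F_{i})$ is locally constructible, which gives the second assertion.

Over a discrete valuation ring, the quotient $F_{i}$ of the generic fiber extends to a flat quotient. Because the type is constant, the special fiber of this quotient is generically supported on a single component. It surjects, with finite kernel, onto the torsion free quotient on that component. So $\chi(F_{i})$ cannot increase under specialization, and $\Z_{e}$ is closed.

As a Higgs bundle, $F_{i}$ has no nonzero proper invariant subbundle. So consecutive Harder-Narasimhan slopes of its underlying bundle differ by at most $l$. Since $F\subset\bigoplus F_{i}$, the maximal slope of $E$ is bounded above on $\Z_{e}$. The degree is bounded below, so $\Z_{e}$ is quasi-compact.

Finally $F$ contains $\bigoplus F_{i}(C_{i}-C_{b})$. This has colength $\sum C_{i}\cdot(C_{b}-C_{i})\leq n^{2}l$ in $\bigoplus F_{i}$.
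\end{proof}

For $W$ of constant type and a projection $p:\X_{W}\times_{W}\mathcal{S}\to\mathcal{S}$, define
$$p_{c}(M)=\colim_{e}Rp_{*}R\Gamma_{\Z_{e}\times_W\mathcal{S}}(M).$$
By subsection 2.3 this functor commutes with colimits and satisfies base change and the projection formula. Two such functors in different variables commute. Proposition~\ref{exhaustion} gives $M=\colim R\Gamma_{\Z_{e}\times_W\mathcal{S}}(M)$.

\subsection{Framed Higgs bundles}

\begin{Proposition}\label{proper}
Let $W$ be split.
\begin{enumerate}
\item $\tX$ is a separated algebraic space, and the preimage $\widetilde{\Z}_{e}$ of $\Z_{e}$ is proper over $W$.
\item $Y$ is a proper flat algebraic space over $W$. Its fibers are integral and Gorenstein of dimension $N$.
\item Let $u_{!}$ be the direct sum of all $\Lambda$-translates, viewed as a functor to $\Y\times_{W}\mathcal{S}$, and let $\bar p:\Y\times_{W}\mathcal{S}\to\mathcal{S}$ be the projection. Then $p_{c}=R\bar p_{*}u_{!}$.
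\end{enumerate}
\end{Proposition}
\begin{proof}
For (1), an endomorphism of $F$ is a scalar on each component, so framed sheaves have no automorphisms. In Lemma~\ref{DVR} the $i$-th generator multiplies $F|_{\sigma_{i}}$ by $t$ and does not change the other lines. So exactly one extension is compatible with a given framing of the generic fiber. This is the valuative criterion, and $\widetilde{\Z}_{e}$ is closed and of finite type.

For (2), $t_{\lambda}$ adds $\lambda_{i}$ to $\chi(F_{i})$, so $\Lambda$ acts freely. By (\ref{colength}) the numbers $\chi(F_{i})$ are bounded on $\Z_{e}$. Hence $\widetilde{\Z}_{e}$ meets only finitely many of its translates. It follows that $\Lambda\times\tX\to\tX\times_{W}\tX$ is a closed embedding, and $Y$ is a separated algebraic space.

Every orbit contains a point with all $\chi(F_{i})=0$. By (\ref{colength}) this point lies in $\widetilde{\Z}_{n^{2}l}$. Thus $Y$ is proper. Line bundles of a fixed multidegree form an irreducible stack, and $\Lambda$ acts transitively on multidegrees. The remaining assertions now follow from Proposition~\ref{fibers}.

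For (3), suppose first that $M$ is supported on $\Z_{e}\times_W\mathcal{S}$. The sum of its translates is locally finite, so $u_{!}M=Ru_{*}M$. Now pass to the colimit.
\end{proof}

The map $\tX\times_{W}\tX\to\B$ is a $T$-torsor. On it $\Delta$ becomes the graph of dualization, so $\Delta$ is a closed embedding.

\subsection{Hecke correspondences}
Let $\F$ be the universal sheaf on $\X\times_{H}\C$. The stack $\Hk=\mathrm{Proj}\,\mathrm{Sym}\,\F$ classifies inclusions $F'\subset F$ whose cokernel has length one and is supported at a point $c$. Put $q_{0}=F'$, $q_{1}=F$ and
$$\tilde q_{i}=(q_{i},c):\Hk\to\X\times_{H}\C.$$
Dualization exchanges $\tilde q_{0}$ and $\tilde q_{1}$. Both are proper, and both are isomorphisms where $c$ is a smooth point. The fiber of $\tilde q_{0}$ is $\mathbf{P}^{r-1}$, where $r$ is the number of generators of $F'^{\vee}$ at $c$.

The Wilson and Hecke functors go from $\X$ to $\X\times_{H}\C$. They are
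$$\mathsf{W}(M)=p_{1}^{*}M\otimes^{L}\F,\qquad \mathsf{H}(M)=R\tilde q_{0*}Lq_{1}^{*}M.$$

\begin{lemma}\label{hecke geometry}
Let $W$ lie over $H_{r}$.
\begin{enumerate}
\item $\Hk_{W}$ is flat over $W$. Its fibers are local complete intersections, in which the locus where $c$ is smooth is dense.
\item If $M$ on $\X_{W}$ is $W$-flat with maximal Cohen-Macaulay fibers, then so is $q_{1}^{*}M$, and $Lq_{1}^{*}M=q_{1}^{*}M$.
\item $R\tilde q_{1*}O=O$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $\X_{W}\times S$ there is a resolution $0\to E\otimes L^{-1}\to E\to\F\to0$. So $\Hk_{W}$ is the zero scheme of $E\otimes L^{-1}\to O(1)$ in $\mathrm{Proj}\,\mathrm{Sym}\,E$, which is smooth over $\X_{W}$ of relative dimension $n+1$.

By Lemma~\ref{BN}, every fiber of $c:\Hk_{b}\to C_{b}$ has dimension at most $\dim\X_{b}$. Hence these $n$ equations form a regular sequence on each fiber over $W$, and on each maximal Cohen-Macaulay sheaf on that fiber. This proves (1) and (2).

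Pushing forward the Koszul complex shows that $R^{>0}\tilde q_{1*}O=0$ and that $O\to\tilde q_{1*}O$ is surjective. This map is injective because it is an isomorphism on a schematically dense open substack.
\end{proof}

By the lemma, $q_{1}^{*}\PP$ is maximal Cohen-Macaulay on $\Hk\times_{H}\X$. The locus where $c$ is singular has codimension at least two there. So $\theta_{c}$ extends to a morphism
\begin{equation}\label{alpha}
\alpha:\PP(F',G)\otimes c^{*}G\to\PP(F,G).
\end{equation}
By uniqueness of extensions, $\alpha$ commutes with $\theta_{c'}$ for every smooth section $c'$.

The next statement is the Hecke eigenproperty of $\PP$. It appears in \cite[Theorem 4.21]{Gr} for integral curves and in \cite{T1} for reduced curves with $L$ canonical. We include a short proof.

\begin{Proposition}\label{eigen}
Let $f=\tilde q_{0}\times\mathrm{id}$, and let $M$ be the sheaf $\PP(F',G)\otimes c^{*}G$ on $\X\times_{H}\C\times_{H}\X$. Then $\alpha$ induces an isomorphism $M\simeq Rf_{*}q_{1}^{*}\PP$.
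\end{Proposition}
\begin{proof}
The sheaf $M$ is flat over the last factor with maximal Cohen-Macaulay fibers, so it is maximal Cohen-Macaulay. Let $Q$ be the cone of the map, and suppose that $z$ is a generic point of its support, in a smooth chart. Let $e$ be the codimension of $z$ and $\mathbf{P}^{r-1}$ the fiber of $f$ over it. Then $Q_{z}=R\Gamma_{z}Q$ lies in degrees at most $r-1$.

At $z$ the point $c$ is singular. Such points have codimension at least two in $\C$. So Lemma~\ref{BN} gives
$$e\geq2+r(r-1)/2\geq\max(r+1,2r-1).$$
Now $R\Gamma_{z}M$ lies in degree $e\geq r+1$. The local cohomology of $q_{1}^{*}\PP$ along $f^{-1}(z)$ lies in degrees at least $e-(r-1)\geq r$. Hence $R\Gamma_{z}Q$ lies in degrees at least $r$, a contradiction.
\end{proof}

\section{A vanishing result and the kernel}
In this section $W$ is split. The following lemma controls the support of $\Psi$, including its scheme structure.

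\begin{lemma}\label{vanishing}
Let $A$ be a finite dimensional local $k$-algebra and $(G,G',\tau)\in\B(A)$. Let $V$ be the derived pullback of $\Psi$ to $\Spec A$. Suppose that $V\neq0$ and that its top cohomology $V^{j}$ is a free $A$-module. Then $(G,G',\tau)$ lies in the image of $\Delta$.
\end{lemma}
\begin{proof}
Trivialize $G|_{\sigma_{i}}$ and $G'|_{\sigma_{i}}$ compatibly with $\tau$. Then $\PP_{G}$ and $\PP_{G'}$ descend to $\Y_{A}$. Since $\PP$ is flat over both factors, we have
$$V=R\Gamma(\Y_{A},K_{A}),\qquad K_{A}=\PP_{G}\otimes^{L}\PP_{G'}.$$

Step 1: There is a morphism $V^{j}\otimes_{A}(G\otimes G')\to V^{j}\otimes_{A}O_{\C_{A}}$ which restricts to $\mathrm{id}\otimes\tau_{i}$ on each $\sigma_{i}$.

The lattice acts on $\Hk_{A}$ by twisting both sheaves. The maps $q_{0}$, $q_{1}$ descend to maps $\Hk_{A}/\Lambda\to\Y_{A}$, and $\alpha$ descends because it commutes with the $\theta_{\sigma_{i}}$. By Lemma~\ref{hecke geometry}(2), $\alpha$ gives a morphism in the derived category
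$$Lq_{0}^{*}\PP_{G}\otimes^{L}Lc^{*}G\to Lq_{1}^{*}\PP_{G}.$$
Tensor this with the same morphism for $G'$, and precompose with the pullback of $V\otimes^{L}_{A}O\to K_{A}$. By adjunction we obtain
$$V\otimes_{A}^{L}(G\otimes^{L}G')\to Rc_{*}Lq_{1}^{*}K_{A}=V\otimes^{L}_{A}O_{\C_{A}}.$$
The equality comes from Lemma~\ref{hecke geometry}(3) and the projection formula. Take cohomology in degree $j$.

Over $\sigma_{i}$ the Hecke correspondence is the graph of the $i$-th generator of $\Lambda$. So there it descends to the identity correspondence of $\Y_{A}$, and $\alpha=\theta_{\sigma_{i}}$ is the map which defines the descent. Hence the restriction to $\sigma_{i}$ is $\mathrm{id}\otimes\tau_{i}$.

Step 2: A diagonal matrix entry of this morphism is a pairing $G\otimes G'\to O_{\C_{A}}$ which restricts to $\tau_{i}$ on $\sigma_{i}$. We claim that the induced map $G'\to G^{\vee}$ is an isomorphism.

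Both sheaves are $A$-flat, so we may check this over $k$. There the map is injective, because it is nonzero on every component. The scalar automorphisms of $F$ act on $K_{A}$ with weight $\deg G+\deg G'$. As $V\neq0$, this weight is zero. So $\chi(G')=\chi(G^{\vee})$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kernel}]
We pull $\Psi$ back to $\tX\times_{W}\tX$. It becomes the $T$-invariant part of the direct image of $K$ along the proper space $Y$. In particular it is bounded coherent and commutes with base change. Fix a closed point $b\in W$.

Step 1: $\Psi_{b}[N]$ is a sheaf supported on $\Delta_{b}$.

The support lies in $\Delta_{b}$ by Lemma~\ref{vanishing} with $A=k$. So it has codimension at least $N$. Also $\Psi_{b}[N]\in D^{\leq0}$, because $\dim Y_{b}=N$. The sheaf $K_{b}$ is flat over $Y_{b}$ with maximal Cohen-Macaulay fibers, so it is maximal Cohen-Macaulay. By Grothendieck duality, the dual of $\Psi_{b}[N]$ is the invariant part of the direct image of the sheaf $K_{b}^{\vee}\otimes\omega_{Y_{b}}$. This lies in $D^{\leq N}$. Now apply Lemma~\ref{criterion}.

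Step 2: The fiber of this sheaf at each closed point of $\Delta_{b}$ has dimension one.

The derived fiber of $\Psi_b$ at $\Delta(O)$ is $R\Gamma(\Y_{b},O)$, which is nonzero. So Step 1 gives $H^{N}(\Y_{b},O)\neq0$. The fiber at $\Delta(G)$ is the source of the map
\begin{equation}\label{trace}
\epsilon:H^{N}(\Y_{b},\PP_{G}\otimes\PP_{G^{\vee}})\to H^{N}(\Y_{b},O).
\end{equation}
This map is surjective, since the pairing $\epsilon$ is generically surjective.

The dual of the source is contained in $\Hom_{Y_{b}}(\PP_{G}\otimes\PP_{G^{\vee}},\omega_{Y_{b}})$. By Lemma~\ref{omega} and Lemma~\ref{equiv}(3), such a homomorphism pulls back to an endomorphism of $\PP_{G}$ on $\tX_{b}$. The sheaf $\PP_{G}$ is torsion free of rank one, and the irreducible components of $\tX_{b}$ are proper. So the endomorphism is a scalar on each component. Since $Y_{b}$ is integral, one of these scalars determines the homomorphism. Thus (\ref{trace}) is an isomorphism of one dimensional spaces.

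Step 3: By Step 1 and Proposition~\ref{families}, $\Psi[N]$ is a $W$-flat sheaf. By Step 2 it is locally of the form $O/I$, and its support is $\Delta$ as a set. Lemma~\ref{vanishing} applies to each local Artinian closed subscheme of $V(I)$, with $V^{N}=A$. So $V(I)\subseteq\Delta$ as schemes. The fibers $\Delta_{b}$ are reduced and $V(I)$ is flat over $W$, hence $V(I)=\Delta$.

Therefore $\Psi[N]$ is a line bundle on $\Delta$. Its restriction to the Hitchin section is $\ell=R^{N}\bar p_{*}O_{\Y}$. By (\ref{trace}), $\epsilon$ identifies $\Psi[N]$ with $\Delta_*h^{*}\ell$.
\end{proof}

\section{The proof of the main theorems}
We first treat a base of constant type.

\begin{lemma}\label{constant}
Let $W$ have constant type. Then $\Phi$ is an autoequivalence of $\Dq(\X_{W})$, and it restricts to an autoequivalence of $\Dc(\X_{W})$. If $W$ is split, then $\Phi^{2}\simeq\nu^{*}(-)\otimes h^{*}\ell[-N]$.
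\end{lemma}
\begin{proof}
Put $\Phi_{c}(M)=p_{1c}(\PP\otimes^{L}p_{2}^{*}M)$. Suppose first that $W$ is split. By base change and the symmetry of $\PP$, the functor $\Phi_{c}^{2}$ has the same form as $\Phi_c$, with kernel
$$p_{23c}\big(\PP(F,G)\otimes\PP(F,G')\big).$$

Let $\rho:\B\to\X_{W}\times_{W}\X_{W}$ be the projection. It is a $T$-torsor with $\rho_{*}O=\bigoplus_{\lambda}\LL_{\lambda}(G)\otimes\LL_{\lambda}(G')$. So (\ref{lattice}) gives
$$(\mathrm{id}\times\rho)_{*}K\simeq u_{!}\big(\PP(F,G)\otimes\PP(F,G')\big).$$
By Proposition~\ref{proper}(3) and Theorem~\ref{kernel}, the kernel of $\Phi_{c}^{2}$ is
$$\rho_{*}\Psi\simeq(\mathrm{id},\nu)_{*}h^{*}\ell[-N].$$
Since $M=\colim R\Gamma_{\Z_{e}}M$, we get $\Phi_{c}^{2}(M)\simeq\nu^{*}M\otimes h^{*}\ell[-N]$. Thus $\Phi_{c}$ is an equivalence. It commutes with base change, so by \'etale descent it is an equivalence for every $W$ of constant type.

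The functors $\Phi$ and $\Phi_{c}$ agree on complexes with quasi-compact support. These include the complexes $Rj_{*}j^{*}M$ of (\ref{limit}). An equivalence commutes with limits, so (\ref{limit}) gives $\Phi\simeq\Phi_{c}$.

It remains to show that $\Phi$ and its inverse preserve $\Dc$. We may assume that $W$ is split, and by the formula for $\Phi^{2}$ it suffices to treat $\Phi$. Let $M\in\Dc(\X_{W})$. Choose a quasi-compact open $\mathcal{U}\subset\X_{W}$ whose $\Lambda$-translates cover $\X_{W}$. Pull $\PP\otimes^{L}p_{2}^{*}M$ back to $\mathcal{U}\times_{W}\tX$ and push it to $\mathcal{U}$. The result is bounded coherent by Proposition~\ref{proper}(1). By (\ref{lattice}) it equals
$$\bigoplus_{\lambda}\Phi(M\otimes\LL_{\lambda})|_{\mathcal{U}}=\bigoplus_{\lambda}\big(t_{\lambda}^{*}\Phi(M)\big)|_{\mathcal{U}}.$$
So each summand is bounded coherent and only finitely many are nonzero. This means that $\Phi(M)\in\Dc(\X_W)$.
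\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The projection formula gives $\Phi(\delta)=\PP_{O}\simeq O$. If $m$ is constant, the other assertions follow from Lemma~\ref{constant}, since $\Phi(O)=\Phi^{2}(\delta)$.

Suppose that $m$ is not constant but $\Phi$ is an equivalence. The function $m$ is constructible and cannot decrease under specialization. So there is a smooth affine curve $W'\to W$, with a point $b$ cut out by a function $t$, such that $m$ has a constant value $m'<m(b)$ on $W'\setminus b$. On $\X_{W'}$ consider the nonzero morphism
$$O[t^{-1}]\to O[t^{-1}]/O=\colim_{e}t^{-e}O/O,$$
and push it forward to $\X_{W}$.

The functor $\Phi$ commutes with direct images along affine maps of bases. Being an equivalence, it also commutes with colimits. Apply the case of constant type to $W'\setminus b$ and to the thickenings of $b$. We find that $\Phi$ takes the source to a sheaf in degree $\gamma-1+m'$, and the target to a sheaf in the larger degree $\gamma-1+m(b)$. Any morphism between these is zero. So $\Phi$ is not faithful, a contradiction.
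\end{proof}

\begin{proof}[Proof of Theorem~\ref{compact}]
By Proposition~\ref{supports}, every object of $\Dc(\hig_{U})$ is supported over $H_{r}$. Moreover it is built by shifts and cones from direct images of objects of $\Dc(\X_{W})$, where $W$ runs over closed subschemes of $U$ of constant type. The functor $\Phi$ commutes with these direct images. So by Lemma~\ref{constant} it preserves $\Dc(\hig_{U})$, and it is essentially surjective as soon as it is fully faithful.

Full faithfulness is local on the base, so let $U$ be affine. For $M,M'\in\Dc(\hig_{U})$ consider the map of complexes of $O(U)$-modules
$$\RHom(M,M')\to\RHom(\Phi M,\Phi M').$$
Both sides have finitely generated cohomology, by Proposition~\ref{proper}(1) and the same d\'evissage. Since $U$ is smooth, the residue field $k(b)$ of a closed point is locally resolved by a Koszul complex. So it suffices to show that the map is an isomorphism after applying $\otimes^{L}k(b)$ for all $b$. For $b\notin H_{r}$ both sides become zero. For $b\in H_{r}$, base change turns it into the corresponding map for the derived restrictions of $M$ and $M'$ to $\X_{b}$. This is an isomorphism by Lemma~\ref{constant}.

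Finally, Proposition~\ref{eigen}, base change and the projection formula give
$$\mathsf{H}\circ\Phi\simeq\Phi_{\C}\circ\mathsf{W},$$
where $\Phi_{\C}$ is the transform relative to the base $\C$.
\end{proof}

For the last theorem we compute on a single fiber.

\begin{lemma}\label{ext}
For $b\in H(k)$ put $V_{b}=\RHom_{\hig_{b}}(\delta,O)$.
\begin{enumerate}
\item If $b\in H_{r}$, then $V_{b}\simeq k[-(\gamma-1+m(b))]$.
\item If $n\geq2$, then no cohomology group of $V_{0}$ has dimension one.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), Theorem~\ref{main} gives $V_{b}\simeq\RHom(O,\delta[-N])=k[-N]$.

For (2), let $\Gm$ act on $\hig_{0}$ by scaling $\phi$. The curve $C_{0}$ is invariant, so $s$ and $\delta$ are equivariant. Write $\langle i\rangle$ for the twist by the $i$-th character. We claim that
\begin{equation}\label{graded}
\RHom^{\Gm}(\delta,O\langle i\rangle)=0\qquad\text{for all }i\in\mathbb{Z}.
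\end{equation}

The stack $\hig_{0}$ is affine over $\mathrm{Bun}_{n}$, and by descent we may check (\ref{graded}) over a smooth affine chart of $\mathrm{Bun}_{n}$. There $\hig_{0}=\Spec A$ for a graded ring $A=\bigoplus_{e\geq0}A_{e}$, and $\delta$ is a graded $A$-algebra $D$. The Higgs field of $O_{C_{0}}$ is nonzero because $n\geq2$. So $A_{\geq1}$ generates the unit ideal of $D$. It follows that $D\otimes_{A}^{L}A/A_{\geq e}=0$, and hence $\RHom^{\Gm}_{A}(D,(A/A_{\geq e})\langle i\rangle)=0$ for all $e$. In graded modules $A$ is the derived limit of the quotients $A/A_{\geq e}$. This proves (\ref{graded}).

By adjunction, $V_{0}=\RHom^{\Gm}(\delta,\bigoplus_{i}O\langle i\rangle)$. So each cohomology group of $V_{0}$ is a module over the ring $\prod_{i\in\mathbb{Z}}k$. By (\ref{graded}), the idempotent $e_{i}$ of each factor acts as zero. Suppose one of these modules has dimension one. Then the element $x=(i)_{i\in\mathbb{Z}}$ acts on it by a scalar $c$. Put $e_{c}=0$ if $c\notin\mathbb{Z}$. Then $x-c+e_{c}$ is a unit which acts as zero, a contradiction.
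\end{proof}

\begin{proof}[Proof of Theorem~\ref{nogo}]
Let $b\in W$ be a closed point and $i$ the embedding of its fiber. The complex $Li^{*}i_{*}\delta$ has $\delta$ in degree zero, and its lower cohomology sheaves are sums of copies of $\delta$. Since $V_{b}\in D^{\geq0}$, the complexes $\RHom_{\hig_{W}}(\delta_{b},O_{b})$ and $V_{b}$ are either both zero, or have the same lowest nonzero cohomology group in the same degree.

A normalized autoequivalence gives
$$\Ext^{j}(\delta_{b},O_{b})\simeq\Ext^{j+a'-a}(O_{b},\delta_{b}).$$
The lowest nonzero group on the right is $\Hom(O_{b},\delta_{b})=k$. So for every $b$, the lowest cohomology group of $V_{b}$ has dimension one and lies in degree $a-a'$. By Lemma~\ref{ext}(1), $m$ takes a single value on the points of $W$ over $H_{r}$. By Lemma~\ref{ext}(2), no point of $W$ lies over $0$.
\end{proof}

\end{document}
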